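\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\cms}{\,{\rm cm^3\,s^{-1}}}

\title{Constraining the annihilation of very heavy dark matter\\ using diffuse emission from its prompt cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limits on the annihilation of very heavy dark matter (VHDM) use either a smooth Galactic halo or a substructure boost borrowed from weak-scale dark matter. We calculate the boost from prompt cusps for masses of $10^6$--$10^{10}$~GeV. We solve for the late-time density perturbations for an arbitrary history of drag against the early plasma. If the drag comes from a massive partner particle, it ends abruptly and the cusps become two to four times denser. The small thermal velocity of VHDM also gives the cusps very compact cores, and we bound their losses to stellar encounters without integrating orbits. For decoupling at 30~MeV, the cosmic flux multiplier is $(0.3$--$1.1)\times10^7$. For a velocity-independent cross section and masses of $10^8$--$10^{10}$~GeV, the latest diffuse neutrino limits become stronger by a factor of about 4.5 for gradual decoupling and 9--10 for abrupt decoupling. Limits from EeV photons improve by about 5 and 10 over those for a smooth halo, and by about 2 and 4 over the latest ones that include subhalos. These results assume the published, simulation-calibrated model of prompt cusps.
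\end{abstract}

\section{Introduction}

Neutrino telescopes and air-shower arrays now restrict diffuse fluxes from below a PeV to well above an EeV~\cite{ic,auger}. They are therefore sensitive to very heavy dark matter (VHDM), which is out of the reach of colliders. For decay, a flux limit translates almost directly into a lifetime limit. For annihilation, the translation requires the mean square density, which is dominated by structures too small to observe.

Murase and Beacom~\cite{mb} combined the diffuse neutrino and cascaded gamma-ray backgrounds to constrain VHDM with mass $m=10^3$--$10^{10}$~GeV. Their annihilation limits scale inversely with the flux multiplier $g_0=\langle\rho^2\rangle/\bar\rho^2$, for which they assumed $10^6$.

The decay limits have since advanced by orders of magnitude~\cite{decay}. Annihilation has been constrained with neutrinos~\cite{arg} and dwarf galaxies~\cite{lhaaso}, and the leading diffuse limits come from two recent analyses. Cirelli and Kar~\cite{ck} use 12.6 years of IceCube data, a smooth Navarro--Frenk--White (NFW) halo and a local extragalactic multiplier of $10^5$. Dubey, Das and Saha~\cite{dds} use air-shower data and an NFW halo with a uniform subhalo boost of 2.42. Larger signals have been obtained by postulating isothermal or superdense clumps~\cite{clumps} or spikes around black holes~\cite{spikes}. We assume none of these.

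Ordinary adiabatic perturbations already produce dense objects. Each collapsing peak of the initial density field forms a ``prompt cusp'' with $\rho\propto r^{-3/2}$. Delos and White~\cite{dw1,dw} showed that these cusps dominate the annihilation of weakly interacting massive particles (WIMPs), and that their emission traces the dark matter mass, as for decay. This has led to gamma-ray limits on WIMPs~\cite{igrb,clusters}. In the inner Galaxy, however, WIMP cusps are largely destroyed by stars~\cite{st}.

These results cannot simply be extrapolated in mass. They take the smallest scale to be set by free streaming, whereas for VHDM it is set by the acoustic motion of the plasma at kinetic decoupling~\cite{lz,bert}. Kamada and Takahashi~\cite{kt} found that sudden decoupling can amplify the perturbations, and Ando et al.~\cite{wino} studied this effect for thermal winos and their halos.

In this work, we calculate the prompt-cusp signal of VHDM and the limits that follow. The new ingredients are the variance and moments of the perturbations as functions of the steepness of decoupling, the resulting cusp luminosity, and an analytic bound on stellar disruption. The treatment is analytic, with published fits as inputs. We improve the annihilation constraints only, since the decay signal does not depend on substructure.

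Section~2 states the cusp model and our assumptions. Section~3 calculates the luminosity, Section~4 gives the diffuse fluxes, and Section~5 derives the constraints. Section~6 summarizes the results. Two appendices treat the perturbation spectrum and the Galactic contribution. We use $H_0=67.4~{\rm km\,s^{-1}\,Mpc^{-1}}$, $\Omega_m=0.315$, $n_s=0.965$ and a mean dark matter density $\bar\rho=1.26\times10^{-6}~{\rm GeV\,cm^{-3}}$~\cite{planck}.

\section{Overview of the energy budget of prompt cusps}

We take the following results from Ref.~\cite{dw}. A peak of comoving size $R=|\delta/\nabla^2\delta|^{1/2}$ that collapses at scale factor $a_c$ forms a cusp $\rho=Ar^{-3/2}$ with
\begin{equation}
A=24\bar\rho\,a_c^{-3/2}R^{3/2},\qquad r_{\rm cusp}=0.11\,a_cR,\qquad
Ar_{\rm core}^{9/2}=3\times10^{-5}G^{-3}f_{\max}^{-2}.
\label{cusp}
\end{equation}
Here $f_{\max}=(m/2\pi T_d)^{3/2}\bar\rho\,a_d^{-3}$ is the phase-space density at kinetic decoupling, which occurs at temperature $T_d$. The annihilation rate of the cusp is proportional to
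\begin{equation}
\int\rho^2dV=4\pi A^2\Lambda,\qquad \Lambda=0.531+\ln(r_{\rm cusp}/r_{\rm core}).
\end{equation}
We write the sum of this integral over all cusps, per unit dark matter mass, as
\begin{equation}
\rho_c=g_0\bar\rho=\rho_1\Lambda .
\end{equation}
Thus $\rho_1$ is the contribution of one $e$-fold in radius.

The reference model of Ref.~\cite{dw} has $m=100$~GeV, $T_d=30$~MeV and a power spectrum cut off by $\exp(-k^2/k_{\rm ref}^2)$, with $k_{\rm ref}=1.06\times10^6~{\rm Mpc^{-1}}$. Its luminosity-weighted cusp has $A=6\times10^{-4}M_\odot\,{\rm pc^{-3/2}}$, $r_{\rm cusp}=6\times10^{-3}$~pc and $\Lambda=6.75$. For a surviving fraction $f_{\rm surv}=0.5$, their Eq.~(2.7) gives
\begin{equation}
\rho_c^{\rm ref}=3.53~{\rm GeV\,cm^{-3}},\qquad \rho_1^{\rm ref}=0.523~{\rm GeV\,cm^{-3}}.
\label{ref}
\end{equation}
We normalize to this model and calculate how each factor changes for VHDM.

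We assume that the dark matter is self-conjugate and collisionless, and that Eq.~\eqref{cusp} and $f_{\rm surv}=0.5$ hold for it. The primordial perturbations are Gaussian and adiabatic, with a power-law spectrum up to $k\sim10^8~{\rm Mpc^{-1}}$. The expansion is standard below a few GeV. As in Ref.~\cite{igrb}, we take $T_d=30$~MeV.

The relevant cusps form at $z\gtrsim20$, so their comoving power is constant at low redshift:
\begin{equation}
Q=\bar\rho\,\rho_c\sv/m .
\label{Q}
\end{equation}
Let a fraction $f$ of the annihilation energy go into an unattenuated messenger. Its energy flux per solid angle is
\begin{equation}
I=\frac{f\sv}{4\pi m}\left(J_{\rm sm}+J_{\rm G}+J_{\rm EG}\right).
\label{flux}
\end{equation}
Here $J_{\rm sm}=\int\rho^2dl$ comes from the smooth halo and $J_{\rm G}$ from Galactic cusps. The extragalactic term is
\begin{equation}
J_{\rm EG}=\rho_c\,\bar\rho\int\frac{c\,dz}{H(z)(1+z)^2}=\rho_c\times0.91\times10^{22}~{\rm GeV\,cm^{-2}}.
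\label{JEG}
\end{equation}

\section{Calculations of the cusp luminosity of VHDM}

\subsection{Calculation of the transfer function}

We work in Newtonian gauge in the radiation era, with conformal time $\tau$, $\omega=k/\sqrt3$ and $\eta=\omega\tau$. The potential and the velocity divergence of the plasma are~\cite{bert}
\begin{equation}
\psi=3\psi_0\frac{\sin\eta-\eta\cos\eta}{\eta^3},\qquad
\tau\theta_r=9\psi_0\left(\frac\eta2\sin\eta+\cos\eta-\frac{\sin\eta}{\eta}\right).
\end{equation}
The pressure of VHDM is negligible. If $\lambda$ is its drag rate, its velocity divergence obeys
\begin{equation}
(\tau\theta)'=k^2\tau\psi+a\lambda\,\tau(\theta_r-\theta).
\end{equation}
Define the remaining drag depth $\kappa(\tau)=\int_\tau^\infty a\lambda\,d\tau'$. Multiplying by $e^{-\kappa}$ gives
\[
(e^{-\kappa}\tau\theta)'=e^{-\kappa}k^2\tau\psi+\tau\theta_r\,(e^{-\kappa})' .
\]
Since $k^2\tau\psi=-9\psi_0(\sin\eta/\eta)'$, the first term can be integrated by parts, and it cancels the $\sin\eta/\eta$ in $\tau\theta_r$. At late times $\tau\theta\to9\psi_0\mathcal T$, where
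\begin{equation}
\mathcal T(\omega)=\int\left(\cos\omega\tau+\frac{\omega\tau}{2}\sin\omega\tau\right)d\big(e^{-\kappa(\tau)}\big).
\label{T}
\end{equation}
The density contrast then grows as $-9\psi_0\mathcal T\ln\tau$, and $\mathcal T=1$ for matter that never couples. Equation~\eqref{T} holds for any drag history. It is the known solution for instantaneous decoupling~\cite{lz,bert,kt}, averaged over the time of release.

For a drag law $\kappa=(\tau_d/\tau)^n$ with $n\ge4$, Appendix~A shows that, as $\omega_0\tau_d\to0$,
\begin{equation}
\int_{\omega_0}^\infty\mathcal T^2\,\frac{d\omega}{\omega}\ \ge\ \ln\frac1{\omega_0\tau_d}-0.2+\frac{7\zeta(3)}{16\pi^2}\,n^2 .
\label{sum}
\end{equation}
The logarithm counts the unaffected modes. The last term, $0.0533\,n^2$, is additional power near $\omega\tau_d\sim n$. It arises because the particles keep the velocity of a sound wave if they are released within one period.

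At fixed $T_d$, the free-streaming wavenumber is $k_{\rm ref}(m/100\GeV)^{1/2}$. It would erase the additional power for a 100~GeV particle. For $m\ge10^6$~GeV and $n\le23$, it removes only about 2\% or less.

\subsection{Choices of decoupling history}

We consider two cases. In \emph{gradual decoupling}, VHDM scatters on relativistic particles through a contact interaction. Then $\lambda\propto T^6$ and $n=4$.

In \emph{abrupt decoupling}, VHDM scatters mainly on a particle $\phi$ of mass $m_\phi$, which rapid decays and inverse decays keep in equilibrium with the plasma. This case is well motivated. An annihilation cross section far above $1/m^2$ calls for a length scale far above $1/m$, as supplied by a light mediator or the mesons of a confining sector.

Let $\sigma_\phi$ be the momentum-transfer cross section, $g_\phi$ the number of spin states, and $X=m_\phi/T$. The drag rate in a nonrelativistic gas is $\lambda=\frac43n_\phi\bar v\sigma_\phi m_\phi/m$, with $n_\phi\bar v=g_\phi m_\phi T^2e^{-X}/\pi^2$. Using $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$ and $g_*\simeq13$, we find
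\begin{equation}
\kappa=C\int_X^\infty\frac{e^{-X'}}{X'}dX',\qquad
C=2.8\times10^{17}\,g_\phi\sigma_\phi m_\phi^2\left(\frac{m}{\rm GeV}\right)^{-1}.
\end{equation}
Decoupling, defined by $\kappa=1$, occurs at $X_d+\ln(X_d+1)\simeq\ln C$. Across the narrow decoupling interval, $\kappa$ is close to a power law of index $X_d+1$.

For $g_\phi\sigma_\phi m_\phi^2=1$, this index falls from 24.2 at $10^6$~GeV to 15.4 at $10^{10}$~GeV. A factor of ten in $\sigma_\phi$ changes it by about 2. We use the slightly smaller values of $n$ in Table~\ref{tab}. Our choice of $T_d$ corresponds to $m_\phi\simeq0.4$--$0.7$~GeV.

\subsection{Density and extent of the cusps}

Let $\sigma_j^2$ be the moments of the linear spectrum weighted by $k^{2j}$, and let $\gamma=\sigma_1^2/\sigma_0\sigma_2$. Appendix~A combines Eq.~\eqref{sum} with the later growth, the spectral tilt and the changes in $g_*$. We adopt the resulting lower estimate of $\sigma_0$ and upper estimate of $\sigma_2$:
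\begin{equation}
S\equiv\frac{\sigma_0^2}{\sigma_{0,\rm ref}^2}=0.78+0.003\,n^2,\qquad
q\equiv\frac{\sigma_2^2}{\sigma_{2,\rm ref}^2}=0.1\,n^6 .
\label{Sq}
\end{equation}

On these scales $\delta\propto a^\beta$ with $\beta=0.901$~\cite{hs}, so $a_c\propto S^{-1/2\beta}$. Each cusp has $A^2\propto a_c^{-3}R^3$, and the number density of peaks scales as $R^{-3}$. The length scale therefore cancels, leaving
\begin{equation}
\rho_1=\rho_1^{\rm ref}\,\mathcal G(\gamma)\,S^{1.665}.
\label{rho1}
\end{equation}
The shape factor $\mathcal G$ varies slowly (Appendix~A). We use $\mathcal G=1$ for gradual decoupling, and its minimum value, rounded down to 0.85, for abrupt decoupling.

Equation~\eqref{cusp} also gives $r_{\rm cusp}/r_{\rm core}\propto a_c^{2/3}R^{4/3}f_{\max}^{4/9}$. With $R\propto(\sigma_0/\sigma_2)^{1/2}$ and $f_{\max}\propto m^{3/2}$, this ratio scales as $S^{-0.04}q^{-1/3}m^{2/3}$. The dependence on $S$ is negligible, so phase space allows
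\begin{equation}
\Lambda_{\rm ps}=7.5-2\ln n+\frac23\ln\frac{m}{100\GeV}.
\label{Lps}
\end{equation}

The cores can be dense enough for annihilation to deplete them. We use the usual local approximation $\rho\to\rho/(1+\rho/\rho_{\rm sat})$, where $\rho_{\rm sat}=m/\sv t_0$ and $t_0=13.8$~Gyr. Integrating $\rho^2$ then gives $\Lambda=\frac23[\ln(\rho_{\rm sat}/\rho_{\rm edge})-1]$. The density at $r_{\rm cusp}$ is $\rho_{\rm edge}=49\,S^{1.665}~{\rm GeV\,cm^{-3}}$, so
\begin{equation}
\Lambda_{\rm sat}=14.2-1.11\ln S-\frac23\ln\frac{\sv/m}{10^{-29}\cms\GeV^{-1}}.
\label{Lsat}
\end{equation}
We take $\Lambda=\min(\Lambda_{\rm ps},\Lambda_{\rm sat})$.

\section{VHDM signatures in the diffuse backgrounds}

A passing star strips the outside of a cusp, and the number of $e$-folds removed does not depend on the core radius. Cusps with $\Lambda\simeq10$--$14$ can therefore remain bright where WIMP cusps are destroyed. Appendix~B bounds the mean loss at Galactocentric radius $r$ by
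\begin{equation}
\ell(r)=\ell_\odot-4\ln\min(r/R_\odot,3),\qquad \ell_\odot=8.8-1.11\ln S .
\label{ell}
\end{equation}

We adopt the NFW halo of Ref.~\cite{dds}, with $r_s=20$~kpc, $\rho_s=0.318~{\rm GeV\,cm^{-3}}$ and $R_\odot=8.3$~kpc. Its sky-averaged smooth term is $\bar J_{\rm sm}=1.11\times10^{22}~{\rm GeV^2\,cm^{-5}}$. The cusp term is at least
\begin{align}
J_{\rm G}^{\min}&=\rho_1(\Lambda-\ell_\odot+2.57)\times1.02\times10^{22}~{\rm GeV\,cm^{-2}}&&\text{in every direction},\label{Jmin}\\
\bar J_{\rm G}&=\rho_1(\Lambda-\ell_\odot+0.6)\times2.09\times10^{22}~{\rm GeV\,cm^{-2}}&&\text{on the sky average}.\label{Jbar}
\end{align}
Where the first expression is larger, we use it for the sky average as well.

\begin{table}[t]
\centering\small
\begin{tabular}{lccccccccccc}
\hline
 & $m$ [GeV] & $n$ & $S$ & $\rho_1$ & $\Lambda$ & $\rho_c$ & $J_{\rm EG}$ & $J_{\rm G}^{\min}$ & $\bar J_{\rm G}$ & $K_\nu$ & $K_\gamma$\\
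\hline
gradual & $10^6$ & 4 & 0.83 & 0.38 & 10.9 & 4.2 & 3.8 & 1.7 & 2.0 & 3.5 & 2.8\\
 & $10^7$ & 4 & 0.83 & 0.38 & 12.4 & 4.7 & 4.3 & 2.3 & 3.2 & 4.0 & 3.9\\
 & $10^8$ & 4 & 0.83 & 0.38 & 13.9 & 5.3 & 4.9 & 2.9 & 4.4 & 4.6 & 5.0\\
 & $\ge10^9$ & 4 & 0.83 & 0.38 & 14.4 & 5.5 & 5.0 & 3.1 & 4.8 & 4.7 & 5.3\\
\hline
abrupt & $10^6$ & 23 & 2.37 & 1.87 & 7.4 & 13.8 & 12.5 & 4.0 & 4.0 & 8.7 & 4.6\\
 & $10^7$ & 21 & 2.10 & 1.53 & 9.1 & 13.9 & 12.7 & 5.7 & 5.7 & 9.6 & 6.1\\
 & $10^8$ & 19 & 1.86 & 1.25 & 10.8 & 13.5 & 12.3 & 6.7 & 8.6 & 9.9 & 8.7\\
 & $10^9$ & 17 & 1.65 & 1.02 & 12.6 & 12.9 & 11.7 & 7.2 & 10.6 & 9.9 & 10.5\\
 & $10^{10}$ & 15 & 1.46 & 0.83 & 13.8 & 11.4 & 10.4 & 6.7 & 10.4 & 9.0 & 10.4\\
\hline
\end{tabular}
\caption{Cusp properties and flux factors. Densities are in ${\rm GeV\,cm^{-3}}$ and $J$ factors in $10^{22}~{\rm GeV^2\,cm^{-5}}$. Depletion is evaluated at $\sv/m=10^{-29}\cms\GeV^{-1}$, which is conservative for smaller cross sections. The gains $K_\nu$ and $K_\gamma$ are defined in Section~5.1.}
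\label{tab}
\end{table}

Table~\ref{tab} shows the results. The flux multiplier ranges from $3\times10^6$ to $1.1\times10^7$. In every case, Galactic cusps alone outshine the smooth halo on the sky average. Extrapolating the WIMP fit of Ref.~\cite{dw} to $10^8$~GeV would give $\rho_c=17~{\rm GeV\,cm^{-3}}$, three times our result for gradual decoupling.

\section{General gamma-ray and neutrino constraints}

\subsection{Comparison with existing limits}

Cusps change the annihilation rate but not the spectrum per annihilation. For fixed data and final state, a limit on $\sv$ is therefore divided by the ratio of the predicted fluxes.

Cirelli and Kar~\cite{ck} average the Galactic flux over IceCube zenith angles below $100^\circ$, which cover 0.587 of the sky. For our halo, this average is at most $\bar J_{\rm sm}/0.587=1.89$ in the units of Table~\ref{tab}. Their extragalactic model has $(1+z)^3g(z)H_0/H=10^5$, which contributes $10^5\bar\rho^2c/H_0=0.22$. The gain in energy flux is thus at least
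\begin{equation}
K_\nu=\frac{1.89+J_{\rm G}^{\min}+J_{\rm EG}}{1.89+0.22}.
\end{equation}
For $m=10^8$--$10^{10}$~GeV, this gives our main result,
\begin{equation}
\frac{\sv_{\rm lim}^{\rm previous}}{\sv_{\rm lim}^{\rm new}}\simeq
\begin{cases}4.6\text{--}4.7&\text{(gradual decoupling)},\\ 9\text{--}10&\text{(abrupt decoupling)}.\end{cases}
\label{main}
\end{equation}
It applies to any final state whose new limit is below $10^{-29}(m/{\rm GeV})\cms$. For weaker limits, $\Lambda$ must be reduced according to Eq.~\eqref{Lsat}. Equation~\eqref{main} is a flux rescaling for a common halo profile, not a new likelihood fit.

The energy flux measures the event count when the effective area is proportional to $E$. If the area rose as $E^2$, $J_{\rm EG}$ would be multiplied by 0.68, and the gains at $10^8$~GeV would still be 4.1 and 8.5. Near a detector threshold, or in the peak bin of a line, most redshifted neutrinos are lost. The Galactic cusps alone then give gains of 2.5 and 4.5 at that mass.

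For photons we keep only the Galactic terms, so the sky-averaged gain over a smooth halo is
\begin{equation}
K_\gamma=1+\bar J_{\rm G}/\bar J_{\rm sm}.
\end{equation}
This applies where the halo is transparent, in particular at EeV energies. For $m\ge10^9$~GeV it is 5.3 and about 10.4 in the two cases. Relative to the boosted halo of Ref.~\cite{dds}, the gains are 2.2 and 4.3.

PeV photons are absorbed within the halo, but a simple bound still holds in the hemisphere facing away from the Galactic center. There $r\ge R_\odot$, and the ratio of cusp to smooth emission increases with $r$. For any absorption length, the gain over the smooth halo is therefore at least $1+\rho_1(\Lambda-\ell_\odot)/\rho(R_\odot)$. At $10^8$~GeV this equals 5.9 and 9.8.

\subsection{Explicit bounds}

We now give three bounds that use cusp emission only, and so do not depend on the density inside the solar circle. In each pair, the first number is for gradual and the second for abrupt decoupling.

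IceCube limits the all-flavor flux at $10^9$~GeV to $E^2\Phi\simeq F=10^{-8}~{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$ (90\% CL), for an $E^{-1}$ spectrum one decade wide~\cite{ic}. We treat this as a limit on the event count and set $m=10^9$~GeV. We assume that above 10~PeV the exposure $\mathcal E(E)$ increases, but no faster than $E$. The test spectrum then yields at most
\[
\frac{F\,\mathcal E(m)}{m}\left(\tfrac12\ln10+\sqrt{10}-1\right)=3.3\,\frac{F\,\mathcal E(m)}{m}
\]
events, while an annihilation signal yields at least $I\,\mathcal E(m)/m$. Hence $I\lesssim3.3F$, and Eq.~\eqref{flux} gives
\begin{equation}
f_\nu\sv\lesssim(5.1,\ 2.2)\times10^{-21}\cms\qquad(m=10^9\GeV),
\label{nu}
\end{equation}
where $f_\nu$ is the energy fraction in neutrinos that arrive above 10~PeV.

Auger limits the photon flux above 3~EeV to $3.5\times10^{-3}~{\rm km^{-2}\,sr^{-1}\,yr^{-1}}$ (95\% CL, for an $E^{-2}$ spectrum)~\cite{auger}. As in Ref.~\cite{dds}, we compare this with the predicted integral flux, here $N_\gamma\sv J_{\rm G}^{\min}/8\pi m^2$. With $N_\gamma$ such photons per annihilation,
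\begin{equation}
N_\gamma\sv\lesssim(9.0,\ 4.2)\times10^{-22}\cms\qquad(m=10^{10}\GeV).
\end{equation}

Finally, the cascade argument limits a non-evolving electromagnetic power to $2.6\times10^{45}~{\rm erg\,Mpc^{-3}\,yr^{-1}}$~\cite{mb}. Equation~\eqref{Q} turns this into
\begin{equation}
f_{\rm em}\sv\lesssim1.4\times10^{-27}\cms\left(\frac m{\rm GeV}\right)\left(\frac{\rho_c}{\rm GeV\,cm^{-3}}\right)^{-1},
\end{equation}
which depends on the final state only through its electromagnetic fraction $f_{\rm em}$. For $m=10^7$~GeV and $f_{\rm em}=1/3$, solving this together with Eq.~\eqref{Lsat} gives $\sv\lesssim(9.6,\ 3.0)\times10^{-21}\cms$. The analytic bound of Ref.~\cite{mb} at this mass is $3.4\times10^{-20}\cms$.

Planck requires $f_{\rm eff}\sv/m<3.2\times10^{-28}\cms\GeV^{-1}$~\cite{planck}, with $f_{\rm eff}\simeq0.4f_{\rm em}$ at high energy~\cite{slatyer}. Our cascade bound at $10^7$~GeV is stronger by factors of 2.5 and 8. Equation~\eqref{nu} is stronger by about $(160,\ 360)f_\nu/f_{\rm em}$.

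\subsection{Velocity dependence and uncertainties}

The comparisons above assume a velocity-independent $\sv$. The circular velocity at the edge of the reference cusp is $1.3~{\rm m\,s^{-1}}$ and scales as $Ra_c^{-1/2}$. Relative velocities in our cusps are therefore below about $1~{\rm m\,s^{-1}}$. If $\sigma v$ falls at low velocity, as for $p$-wave or purely geometric annihilation, our gains do not apply. If it rises, as with Sommerfeld enhancement, they are larger, as is familiar for other substructure~\cite{somm}.

The low velocity also matters for the $s$-wave unitarity bound $\sigma v\le4\pi/m^2v$~\cite{gk}. A limit of $10^{-29}(m/{\rm GeV})\cms$ lies below this bound up to $2.5\times10^5$~GeV at $300~{\rm km\,s^{-1}}$, and up to $1.7\times10^7$~GeV at $1~{\rm m\,s^{-1}}$. At much higher masses our limits, like the earlier ones, concern annihilation in many partial waves.

The dependence on $T_d$ is weak. Raising it by a factor of $e$ lowers $\Lambda_{\rm ps}$ by $2/3$ and raises $\rho_1$ by roughly 10\%, and these changes largely offset each other in $\rho_c$.

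The main uncertainty is the cusp model. Its abundance is still being examined with hierarchical halo models~\cite{aml}, and some simulations find shallower profiles after major mergers~\cite{sim}. All cusp terms are proportional to $f_{\rm surv}$. If it were four times smaller, $K_\nu$ at $10^8$~GeV would be 1.8 and 3.1.

The $r^{-3/2}$ profile is also continued well below the resolution of simulations. If we allow only the radial range assumed for the reference WIMP, $\Lambda=6.75$, and discard all Galactic cusps, $K_\nu$ at $10^8$~GeV is 2.0 and 4.5.

\section{Summary and discussion}

We have studied the diffuse emission from prompt cusps of VHDM. There are two main results.

(1) The flux multiplier, which Ref.~\cite{mb} had to assume, can be calculated from the mass and the decoupling history. Abrupt decoupling adds a variance proportional to $n^2$, and VHDM is cold enough to retain it. The same coldness produces compact cores that survive among the stars of the Galaxy. We find $g_0\simeq(0.3$--$1.1)\times10^7$.

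(2) Within the cusp model, the latest diffuse neutrino limits at $10^8$--$10^{10}$~GeV improve by factors of about 4.5--10. The EeV photon limits improve by 5--10 over a smooth halo and by 2--4 over the boosted halo of Ref.~\cite{dds}. The channel-independent cascade bound also becomes stronger than the Planck bound.

Most of the predicted signal comes from outside the inner Galaxy, and its angular distribution resembles that of decay. A future diffuse excess with no peak at the Galactic center would therefore not rule out annihilation. Simulations of cusp survival for the spectrum of Eq.~\eqref{T} would test the largest remaining assumption.

\appendix

\section{Perturbation spectrum and peak statistics}

\paragraph{Moments.}
Set $\tau_d=1$, and let brackets denote averages over $d(e^{-\kappa})$. The variable $\kappa=\tau^{-n}$ is exponentially distributed, so $\langle\tau^{-p}\rangle=\Gamma(1+p/n)$. With $\mathcal C(\omega)=\langle\cos\omega\tau\rangle$, Eq.~\eqref{T} reads $\mathcal T=\mathcal C-\omega\mathcal C'/2$. The Mellin transforms are
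\begin{equation}
\tilde{\mathcal C}(p)=\Gamma(p)\cos\frac{\pi p}2\,\Gamma\!\left(1+\frac pn\right),\qquad
\tilde{\mathcal T}(p)=\left(1+\frac p2\right)\tilde{\mathcal C}(p).
\end{equation}
These extend to all ${\rm Re}\,p>0$, because $\mathcal C$ decreases faster than any power. Expanding the square gives
\begin{equation}
\int_{\omega_0}^\infty\mathcal T^2\frac{d\omega}\omega
=\int_{\omega_0}^\infty\mathcal C^2\frac{d\omega}\omega+\frac{\mathcal C(\omega_0)^2}2+\frac14\int_{\omega_0}^\infty\omega\,\mathcal C'^2d\omega .
\end{equation}
We have $\mathcal C\ge1-\omega^2\langle\tau^2\rangle/2$, and $\langle\tau^2\rangle\le\sqrt\pi$ for $n\ge4$. As $\omega_0\to0$, the first term is therefore at least $-\ln\omega_0+\frac12\ln(2/\sqrt\pi)-\frac34$, and the second tends to $\frac12$. By Parseval's theorem, the third tends to
\begin{equation}
\frac18\int_0^\infty s\coth\frac{\pi s}2\left|\Gamma\!\left(1+\frac{is}n\right)\right|^2ds
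\ \ge\ \frac{n^2}8\int_0^\infty\frac{\pi y^2dy}{\sinh\pi y}=\frac{7\zeta(3)}{16\pi^2}n^2 .
\end{equation}
Adding the three terms proves Eq.~\eqref{sum}.

The same theorem gives the moments $M_j=\int\omega^{2j-1}\mathcal T^2d\omega$:
\begin{align}
M_1&=\frac18\int_0^\infty s(9+s^2)\tanh\frac{\pi s}2\left|\Gamma\!\left(1+\frac{1+is}n\right)\right|^2ds,\\
M_2&=\frac18\int_0^\infty s(1+s^2)(16+s^2)\coth\frac{\pi s}2\left|\Gamma\!\left(1+\frac{2+is}n\right)\right|^2ds .
\end{align}
For $n=4$, $M_1\simeq30$ and $M_2\simeq2.3\times10^3=0.56\,n^6$. For large $n$, $M_2/n^6$ falls to 0.19.

\paragraph{Later growth.}
Matching the logarithmic solution to the growing mode, with unclustered baryons, gives an amplitude proportional to $L=\ln(k/0.067~{\rm Mpc^{-1}})$ for uncoupled modes~\cite{hs}. Acoustic modes start to grow at $a_d=5.3\times10^{-12}$. For them, the same matching replaces this factor by $L_a=\ln(a_{\rm eq}/a_d)-1.45=16.4$. The tilt multiplies the power by $e^{-0.035L}$.

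Changes in $g_*$ reduce the growth. Free motion conserves $a^2\dot\delta$, so $d\delta/d\ln a\propto1/a^2H$. Conservation of wave action gives the same factor for the velocity of a sound wave. We have $(a^2H)^2\propto g_*g_{*s}^{-4/3}$, which is 0.545 at late times. We also use the perfect-fluid coefficient 6 for the logarithmic growth per unit curvature perturbation, against the conventional 6.4 for the reference spectrum. The power of a mode that enters the horizon before neutrino decoupling is then multiplied by
\begin{equation}
w=(6/6.4)^2\,g_*^{-1/3}/0.545=1.61\,g_*^{-1/3},
\end{equation}
with $g_*$ evaluated at entry.

With $1/\tau_d=a_dH_d=3.7\times10^5~{\rm Mpc^{-1}}$, the unaffected modes end at $L=16.07$. We take $w=1$ for $L<11.9$ and $w=0.7$ from there to 16.07. For the acoustic modes we take $w=0.39$, corresponding to $g_*=70$, and a tilt factor of 0.51. The reference spectrum effectively ends at $k_{\rm ref}e^{-\gamma_E/2}$, or $L=16.29$, where $\gamma_E$ is Euler's constant.

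The integral $\int_0^Ll^2e^{-0.035l}dl$ equals 413, 913 and 946 at $L=11.9$, 16.07 and 16.29. Its integrand is 147 at $L=16.07$. Hence
\begin{equation}
S\simeq\frac{413+0.7\,(500-0.2\times147)+0.39\times0.51\,L_a^2\times0.0533\,n^2}{946},
\end{equation}
which is the first of Eqs.~\eqref{Sq}.

For $\sigma_2$ we need an upper estimate. We therefore assign the acoustic modes $w=0.7$ and a tilt factor of 0.55, giving a weight of 104. The reference weight near its cutoff is 157. Then
\begin{equation}
q\lesssim\frac{104}{157}\times2\left(\frac{\sqrt3}{k_{\rm ref}\tau_d}\right)^4M_2\lesssim0.1\,n^6 .
\end{equation}
The same moments give $\gamma=0.275$ for the reference model and $\gamma\lesssim0.23$ for $n=4$.

\paragraph{Sum over peaks.}
Let $\nu=\delta/\sigma_0$ and $x=-\nabla^2\delta/\sigma_2$. These are unit Gaussians with correlation $\gamma$. The density of peaks is their joint distribution times $(2\pi)^{-3/2}R_*^{-3}f(x)$, where $R_*=\sqrt3\sigma_1/\sigma_2$ and $f$ is given in Eq.~(A15) of Ref.~\cite{bbks}. Since $R^2=R_*^2\nu/3\gamma x$, Eq.~\eqref{cusp} yields Eq.~\eqref{rho1} with
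\begin{equation}
\mathcal G\propto\gamma^{-3/2}\,{\rm E}\big[h(\nu)f(x)x^{-3/2}\big].
\end{equation}
Here $h(\nu)$ is $\nu^{3/2+3/\beta}=\nu^{4.83}$ times a slowly increasing correction for ellipsoidal collapse~\cite{dw}. We approximate it by $\nu^b$ for $\nu>0$, with $b$ between 5 and 6.

Mehler's formula expands the expectation as $\sum_j\gamma^jh_jF_j/j!$, where $h_j$ and $F_j$ are the expectations of $h$ and $fx^{-3/2}$ against the Hermite polynomials ${\rm He}_j$. The first $F_j$ are $0.083$, $0.172$, $0.302$, $0.41$, $0.32$ and $-0.2$. For $b=5$,
\begin{equation}
\mathcal G\propto\gamma^{-3/2}\left(0.27+1.29\gamma+2.41\gamma^2+2.06\gamma^3+0.64\gamma^4-0.1\gamma^5+\cdots\right).
\end{equation}
Normalized to one at $\gamma=0.275$, this exceeds one at smaller $\gamma$ and has a minimum of 0.87 near $\gamma=0.5$. For $b=6$ the minimum is 0.91.

\section{Galactic cusps and stellar encounters}

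We use three results of St\"ucker et al.~\cite{st}; the last two are fits to their simulations. First, tidal shocks of strength $B$ form a Poisson process with $dN/dB=B_*/B^2$, where $B_*=2\pi G\int\rho_*dt$ and $\rho_*$ is the stellar density along the orbit. Second, the shocks act together as one of strength $B_{\rm eff}=(\sum B^{6/5})^{5/6}$. Third, this shock multiplies the density by $\exp[-1.256(r/r_B)^{0.639}]$, with $r_B=(8\pi GA/3B_{\rm eff}^2)^{2/3}$.

In the integral of $\rho^2$, this is equivalent to a sharp cut at $0.096\,r_B$. The number of $e$-folds lost is therefore at most $\max(Y,0)$, where
\begin{equation}
Y=2.35+\frac43\ln\frac{B_{\rm eff}}{B_{\rm cusp}},\qquad
B_{\rm cusp}=\left(\frac{8\pi GA}{3r_{\rm cusp}^{3/2}}\right)^{1/2}=0.22\,S^{0.83}~{\rm km\,s^{-1}\,pc^{-1}} .
\label{Y}
\end{equation}

We first average over shocks. The Poisson sum $\Sigma=\sum B^{6/5}$ satisfies ${\rm E}\,e^{-s\Sigma}=\exp[-B_*\Gamma(1/6)s^{5/6}]$. Using $\ln\Sigma=\int_0^\infty(e^{-s}-e^{-s\Sigma})\,ds/s$, we obtain
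\begin{equation}
{\rm E}\ln B_{\rm eff}=\ln\left[\Gamma(1/6)\,e^{\gamma_E/6}B_*\right]=\ln(6.13\,B_*).
\end{equation}

We next bound $B_*$. Take a spherical potential with circular velocity $v_c(r)\le v_{\max}$, and an orbit with specific angular momentum $j$. The time average of $\ddot r=j^2/r^3-v_c^2/r$ vanishes. H\"older's inequality then gives
\[
j^2\,\overline{r^{-3}}\le v_{\max}^2\,\overline{r^{-1}}\le v_{\max}^2\left(\overline{r^{-3}}\right)^{1/3},
\qquad\text{so}\qquad \overline{r^{-3}}\le(v_{\max}/j)^3 .
\]
The spherically averaged stellar density is at most $M'/4\pi r^3$, where $M'=\max dM_*/d\ln r$. For cusps now at radius $r$ with tangential speed $v_t$, the average over orbital orientations thus obeys
\begin{equation}
{\rm E}\,B_*\le\frac{GM't}{2r^3}\left(\frac{v_{\max}}{v_t}\right)^3 .
\end{equation}
By Jensen's inequality, this also bounds the geometric mean.

An exponential disk of $5\times10^{10}M_\odot$ has $M'=2.7\times10^{10}M_\odot$, and we take $3\times10^{10}M_\odot$. We use $t=10$~Gyr, $v_{\max}=230~{\rm km\,s^{-1}}$ and Gaussian velocities with a dispersion of $150~{\rm km\,s^{-1}}$ per component. The geometric mean of $v_t$ is then $159~{\rm km\,s^{-1}}$, and that of $B_*$ is at most $3.5(R_\odot/r)^3~{\rm km\,s^{-1}\,pc^{-1}}$. Equation~\eqref{Y} gives
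\begin{equation}
{\rm E}\,Y\le8.45-1.11\ln S-4\ln(r/R_\odot).
\end{equation}

To allow for negative $Y$, we use $\max(Y,0)\le\frac43\ln(1+e^{3Y/4})$, which is also concave in $B_*$. This adds less than 0.3 for gradual decoupling and less than 0.5 for abrupt decoupling at $3R_\odot$, and much less farther in. We absorb it by raising the constant to 8.8 at all radii. We also hold the loss fixed beyond $3R_\odot$, which gives Eq.~\eqref{ell}. Truncation by the mean Galactic tide is much weaker than this loss. As a check, Eq.~\eqref{ell} gives $\ell=5.3$ at 20~kpc for $S=1$, while the factor of two found there by orbit integration~\cite{st} corresponds to $\ell\simeq3.4$.

As in Ref.~\cite{igrb}, we apply the shell-averaged loss at each point, so $J_{\rm G}\ge\rho_1\int\rho\,\max(\Lambda-\ell,0)\,dl$. Let $u=r/R_\odot$ and $c_s=R_\odot/r_s$. Every line of sight crosses all radii $r>R_\odot$ with $dl\ge dr$, so the anticenter gives the minimum. The dark matter columns toward the anticenter and on the sky average are
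\begin{equation}
\rho_sr_s\int_1^\infty\frac{du}{u(1+c_su)^2},\qquad
\frac{\rho_sr_s}2\int_0^\infty\ln\left|\frac{1+u}{1-u}\right|\frac{du}{(1+c_su)^2}=\frac{\rho_sr_s\ln(1/c_s)}{1-c_s^2}.
\end{equation}
They equal $1.02\times10^{22}$ and $2.09\times10^{22}~{\rm GeV\,cm^{-2}}$. The means of $\ln\min(u,3)$ under these two weights are 0.64 and 0.15, which gives Eqs.~\eqref{Jmin} and \eqref{Jbar}. Inserting another factor of $\rho$ in the second integral gives $\bar J_{\rm sm}$.

\end{document}
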